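\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Pointwise Ergodic Theorems Along $\lfloor p^c\rfloor$ at the $L^1$ Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $1<c<7/5$ the maximal function of the averages
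\[
A_N^cf(x)=\frac1N\sum_{n=1}^N\Lambda(n)f\bigl(T^{\floor{n^c}}x\bigr)
\]
is of weak type $(1,1)$ on every $\sigma$-finite measure-preserving system. Ergodic averages along $\floor{p^c}$ therefore converge almost everywhere for every integrable function, although averages along the primes themselves need not. The proof also extends the $L^1$ theorem for $\floor{n^c}$ from $c<7/6$ to $c<7/5$. It combines a sieve majorant with a large values estimate for lattice points in thin annuli, which we derive from decoupling for the cone. For every noninteger $c>1$ we extend the known $L^p$ variational estimates for $A_N^c$ to $L\log L$, which is the optimal class for integrability of the variation.
\end{abstract}
\maketitle

\section{Introduction}

Birkhoff's theorem holds for all integrable functions, but its arithmetic descendants often do not. Bourgain \cite{Bou} proved pointwise convergence along polynomial times, and Wierdl \cite{Wie} along the primes, for $f\in L^p$ with $p>1$. Convergence can fail in $L^1$. This was shown by Buczolich and Mauldin \cite{BM} for the squares, and by LaVictoire \cite{LaV} for the primes and for higher powers.

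Let $(X,\nu,T)$ be a $\sigma$-finite measure-preserving system and let $c>1$ be noninteger. We study
\[
A_N^cf(x):=\frac1N\sum_{n=1}^N\Lambda(n)f\bigl(T^{\floor{n^c}}x\bigr),\qquad
B_N^cf(x):=\frac1N\sum_{n=1}^Nf\bigl(T^{\floor{n^c}}x\bigr),
\]
where $\Lambda$ is the von Mangoldt function.

For $B_N^c$ there are positive results in $L^1$. Urban and Zienkiewicz \cite{UZ} proved the weak type $(1,1)$ maximal inequality for $c<1001/1000$, Mirek \cite{Mir} for $c<30/29$, and Krause and Sun \cite{KS} for $c<7/6$. The last range is the best we know of. Random sequences of at most quadratic growth are treated in \cite{LaVr,BCK}.

For $A_N^c$, Bahnson, Daskalakis, Dohadwala and Shah \cite{BDDS} proved pointwise convergence in $L^p$, $p>1$, when $c<4/3$. Fragkos \cite{Fra} recently reached every noninteger $c>1$, by proving that
\begin{equation}\label{e:fragkos}
\|\V^r(A_N^cf:N\in\N)\|_{L^p(X)}\lesssim_{c,p,r}\|f\|_{L^p(X)},\qquad 1<p<\infty,\quad r>2.
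\end{equation}
To our knowledge, no $L^1$ theorem for $A_N^c$ was known for any $c$. Our main result supplies one.

\begin{theorem}\label{t:main}
Let $1<c<7/5$. For every $\sigma$-finite measure-preserving system, every $f\in L^1(X)$ and every $\lambda>0$,
\[
\nu\Bigl\{\sup_{N}|A_N^cf|>\lambda\Bigr\}+\nu\Bigl\{\sup_{N}|B_N^cf|>\lambda\Bigr\}\lesssim_c\frac{\|f\|_{L^1(X)}}{\lambda}.
\]
\end{theorem}

Our second result strengthens \eqref{e:fragkos} for all exponents.

\begin{theorem}\label{t:llogl}
Let $c>1$ be noninteger, let $r>2$, and let $\V f$ denote either $\V^r(A_N^cf:N\in\N)$ or $\V^r(B_N^cf:N\in\N)$. With constants depending only on $c$ and $r$, we have
\begin{align}
\nu\{\V f>\lambda\}&\lesssim\int_X\frac{|f|}{\lambda}\log\Bigl(e+\frac{|f|}{\lambda}\Bigr)d\nu&&\text{for }\lambda>0,\label{e:weakllogl}\\
\|\V f\|_{L^1(X)}&\lesssim1+\int_X|f|\log(e+|f|)\,d\nu&&\text{if }\nu(X)=1,\label{e:strongllogl}\\
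\|\V f\|_{L^p(X)}&\lesssim(p-1)^{-1}\|f\|_{L^p(X)}&&\text{for }1<p\le2.\label{e:lp}
\end{align}
\end{theorem}

Neither the logarithm in \eqref{e:strongllogl} nor the order of the constant in \eqref{e:lp} can be improved; see the end of Section~\ref{s:llogl}.

\begin{corollary}\label{c:conv}
Suppose that $1<c<7/5$ and $f\in L^1(X)$, or that $c>1$ is noninteger and $|f|\log(e+|f|)\in L^1(X)$. Then $A_N^cf$, $B_N^cf$ and
\[
P_N^cf(x):=\frac1{\pi(N)}\sum_{p\le N}f\bigl(T^{\floor{p^c}}x\bigr)
\]
converge almost everywhere to the limit of the Birkhoff averages of $f$.
\end{corollary}

Ter\"av\"ainen asked for the widest range of $c$ in which the M\"obius-weighted averages along $\floor{n^c}$ tend to zero for integrable $f$; see \cite[Section 6]{Fra}. We obtain the following partial answer.

\begin{corollary}\label{c:mobius}
Under either hypothesis of Corollary~\ref{c:conv},
\[
M_N^cf(x):=\frac1N\sum_{n=1}^N\mu(n)f\bigl(T^{\floor{n^c}}x\bigr)\longrightarrow0\quad\text{almost everywhere.}
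\]
\end{corollary}

One would like to have Theorem~\ref{t:main} for every noninteger $c>1$. We neither prove nor disprove this, and we do not obtain a weak type $(1,1)$ bound for the variation. The proof of Theorem~\ref{t:llogl} rests on Fourier decay, and in the Euclidean setting Fourier decay alone does not imply weak type $(1,1)$ \cite{Zho}.

\subsection{Methods and organization}
We follow the $L^2$ approach to weak type bounds of \cite{Chr,UZ,LaVr}, which asks for the number of solutions of
\begin{equation}\label{e:annulus}
m^c-n^c=x+O(1),\qquad m,n\sim N.
\end{equation}
Two further ingredients are needed.

The first deals with the primes. We cannot count prime solutions of \eqref{e:annulus}. The maximal operator is positive, however, so we may replace $\Lambda$ by a smooth Selberg majorant. All correlations are then reduced to arithmetic progressions of small modulus.

The second gives the range $c<7/5$. Equation \eqref{e:annulus} describes lattice points in a thin curved annulus, and the expected count is $N^{2-c}$. Van der Corput's error term $N^{2/3}$ is smaller than this only for $c<4/3$, and Huxley's $N^{131/208+\eps}$ \cite{Hux03} only for $c<1.3702$. We do not estimate each annulus. It is enough that the exceptional annuli carry, in total, a smaller error than the $N$ diagonal solutions $m=n$. We show that they carry essentially $N^{5c-6}+N^{c-1/2}$. For this we view the count as a sum of translates of a cone in $\R^3$, as in Wolff's work \cite{Wol}, and use a decoupling inequality weighted by a slightly thicker count.

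That inequality is a form of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}. Harris \cite{Har} proved a version for the cone, and weighted formulations appear in \cite{CLPY}. We derive the form we need from the theorem of Bourgain and Demeter \cite{BD}, using the approximation idea of Pramanik and Seeger \cite{PS}. Cone decoupling has been applied to the circle problem in a different way in \cite{LY}. A counting problem close to \eqref{e:annulus} governs the pair correlation of $\alpha n^\theta$ modulo one \cite{RS}.

For Theorem~\ref{t:llogl}, the logarithmic Fourier saving of \cite{Fra} is too weak. We instead split the error kernel into a part that is small in $\ell^1$ and a part with a power saving on the Fourier side.

Section~\ref{s:notation} fixes notation and constructs the majorant. Section~\ref{s:annuli} proves the lattice point estimate, Section~\ref{s:auto} applies it, and Section~\ref{s:main} proves Theorem~\ref{t:main}. Section~\ref{s:llogl}, which is independent of Sections~\ref{s:annuli}--\ref{s:main}, proves Theorem~\ref{t:llogl}. The corollaries are deduced in Section~\ref{s:cor}.

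\section{Notation}\label{s:notation}

\subsection{General conventions}
We write $e(t)=e^{2\pi it}$ and use $\lesssim$, $\sim$ and $O(\cdot)$ in the usual way. Constants may depend on $c$ and on fixed cutoff functions. A dyadic number is a power of $2$. The notation
\[
F=O_\infty(a)+O_1(b)
\]
means that $F=F_1+F_2$ with $\|F_1\|_{L^\infty}\lesssim a$ and $\|F_2\|_{L^1}\lesssim b$. For compactly supported $F$ and $q>0$, Euler--Maclaurin summation gives
\begin{equation}\label{e:EM}
\Bigl|q\sum_{j\in\Z}F(a+qj)-\int F\Bigr|\lesssim\min\bigl(q\operatorname{Var}F,\ q^2\|F''\|_{L^1}\bigr).
\end{equation}

\subsection{Fourier transforms and variation seminorms}
We write $F_R(v)=RF(Rv)$ for the following three Schwartz functions on $\R$. The function $\phi$ is real and even, with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ off $[-2,2]$. The function $\psi$ has $\widehat\psi$ supported in $[1/2,2]$ and satisfies $\phi-\phi_{1/2}=2\operatorname{Re}\psi$. The function $\Psi$ is even, $\Psi\ge\one_{[-1,1]}$, and $\widehat\Psi$ is supported in $[-1,1]$.

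On $\Z$, $\mathrm M$ is the centered Hardy--Littlewood maximal operator. A finitely supported kernel $E$ on the nonnegative integers acts on $X$ by $Ef=\sum_mE(m)f\circ T^m$. Its norm is at most $\|E\|_{\ell^1}$ on every $L^p(X)$, and at most $\|\widehat E\|_{L^\infty}$ on $L^2(X)$. The $r$-variation is
\[
\V^r(a_t):=\sup_{t_0<\dots<t_L}\Bigl(\sum_{j=1}^L|a_{t_j}-a_{t_{j-1}}|^r\Bigr)^{1/r}.
\]
For $r>2$, the $r$-variation of the Birkhoff averages is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$ \cite{JKRW}.

\subsection{Arithmetic functions and the sieve majorant}
We use $\mu$ and $\varphi$ for the M\"obius and Euler functions. Huxley's theorem on primes in short intervals \cite{Hux72}, with the Vinogradov--Korobov zero-free region, gives
\begin{equation}\label{e:PNT}
\sum_{n\in I}\Lambda(n)=|I|+O\bigl((|I|+N^{3/4})(\log N)^{-2}\bigr)\qquad\text{for every interval }I\subset(N,2N].
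\end{equation}
Given finitely supported real weights $\lambda_d$, we put
\begin{equation}\label{e:sievedefs}
\beta(n)=\sum_{d\mid n}\lambda_d,\qquad\alpha=\sum_d\frac{\lambda_d}d,\qquad S_g=\sum_{(d,e)=g}\frac{\lambda_d\lambda_e}{de},\qquad S=\sum_gg|S_g|.
\end{equation}
The weights in the next lemma, and their evaluation by Fourier integrals, come from \cite[Appendix D]{GT}. We need the bound on $S$ with exactly one logarithm.

\begin{lemma}\label{l:sieve}
For large $D$ there are weights $\lambda_d$, supported on $d\le D$ and with $\sum|\lambda_d|\le D$, such that
\[
\beta\ge0,\qquad\beta(p)=\tfrac13\log D\ \text{ for primes }p>D,\qquad|\alpha|\lesssim1,\qquad S\lesssim\log D.
\]
\end{lemma}

\begin{proof}
Let $y=D^{1/3}$ and fix a real $\chi\in C_c^\infty(-1,1)$ with $|\chi|\le\chi(0)=1$. Define $\lambda_d$ by expanding
\[
\beta(n)=\log y\,\Bigl(\sum_{d\mid n}\mu(d)\chi\Bigl(\frac{\log d}{\log y}\Bigr)\Bigr)^2.
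\]
Then $\lambda_d$ is supported on squarefree $d\le y^2$, and $\sum|\lambda_d|\le y^2\log y\le D$. Only the last two bounds need proof. Put $\alpha_q=\sum_{q\mid d}\lambda_d/d$. Since $\alpha_q^2=\sum_{q\mid g}S_g$, M\"obius inversion gives $S_g=\sum_{g\mid q}\mu(q/g)\alpha_q^2$. Hence $S\le\sum_q\alpha_q^2\sum_{g\mid q}g$.

Write $\chi(u)=\int e^{-(1+it)u}\vartheta(t)\,dt$ with $\vartheta$ Schwartz. For real $t,t'$ put
\[
b_p=1-\bigl(1-p^{-(1+it)/\log y}\bigr)\bigl(1-p^{-(1+it')/\log y}\bigr),\qquad U=2+|t|+|t'|.
\]
Then $\lambda_d=\mu(d)\log y\iint\prod_{p\mid d}b_p\,\vartheta(t)\vartheta(t')\,dt\,dt'$, and so
\[
\alpha_q=\frac{\mu(q)\log y}{q}\iint\prod_{p\mid q}b_p\prod_{p\nmid q}\Bigl(1-\frac{b_p}p\Bigr)\vartheta(t)\vartheta(t')\,dt\,dt'.
\]
Let $\eps_p=|b_p-\one_{p\le y}|$. We have $\eps_p\le2\min(2,U\log p/\log y)$ for $p\le y$, and $\eps_p\le3p^{-1/\log y}$ for $p>y$. Thus $\eps_p\le4$ and, by Mertens' estimates, $\sum_p\eps_p/p\lesssim\log U$. Since $|1-b_p/p|\le(1-\one_{p\le y}/p)(1+2\eps_p/p)$, we obtain
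\[
|\alpha_q|\lesssim\frac{\mu(q)^2}{\varphi(q)}\iint U^{O(1)}\prod_{p\mid q}(1+\eps_p)\,|\vartheta(t)\vartheta(t')|\,dt\,dt'.
\]
In particular $\alpha=\alpha_1=O(1)$. By Cauchy--Schwarz,
\[
S\lesssim\iint U^{O(1)}\prod_{p\le y^2}\Bigl(1+\frac{(p+1)(1+\eps_p)^2}{(p-1)^2}\Bigr)|\vartheta(t)\vartheta(t')|\,dt\,dt'\lesssim\log y.\qedhere
\]
\end{proof}

\subsection{Decoupling for the cone}
The following is \cite[Theorem 1.2]{BD} in $\R^3$, after a linear change of variables.

\begin{proposition}\label{p:BD}
Let $K\ge2$ and $C\ge 1$. For integers $|j|\le CK$, let $F_j\in L^6(\R^3)$ have Fourier support within distance $CK^{-2}$ of
\[
\{b(1,\tau,\tau^2/2):\ 1/2\le b\le2,\ |\tau-j/K|\le C/K\}.
\]
Then $\|\sum_jF_j\|_6\lesssim_{C,\eps}K^\eps(\sum_j\|F_j\|_6^2)^{1/2}$ for every $\eps>0$.
\end{proposition}

\section{Analytic input: lattice points in thin annuli}\label{s:annuli}

Let $I$ be a compact interval and let $\gamma:I\to\R^3$ be smooth, with $\det(\gamma,\gamma',\gamma'')\ne0$. For $t\in I$ and $0<s\le1$ define
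\[
L_{t,s}\y=\bigl(\gamma(t)\cdot\y,\ s\gamma'(t)\cdot\y,\ s^2\gamma''(t)\cdot\y\bigr),\qquad\y\in\R^3.
\]
By Taylor's formula,
\begin{equation}\label{e:nest}
|L_{t,s'}\y|\lesssim|L_{t_0,s}\y|\qquad\text{if }s'\le s\text{ and }|t-t_0|\le s.
\end{equation}
For a lattice $\LL\subset\R^2$ we put $\mathbb G=(\R^2/\LL)\times\R$, with Lebesgue measure. We regard functions on $\mathbb G$ as periodic functions on $\R^3$.

\begin{lemma}\label{l:weighted}
Let $m,M\in\N$ and let $K\ge2$ be an integer. Let $K^6\le R\le K^m$, $\delta=R^{-1/2}$ and $\mathcal T\subset I\cap\delta\Z$. For $t\in\mathcal T$, let $f_t$ be a bounded function on $\mathbb G$ with Fourier support in
\begin{equation}\label{e:plank}
\bigl\{R\bigl(b_1\gamma(t)+b_2\delta\gamma'(t)+b_3\delta^2\gamma''(t)\bigr):\ 1/2\le b_1\le2,\ |b_2|,|b_3|\le K\bigr\},
\end{equation}
and let $r_t:\mathbb G\to(0,\infty)$ satisfy
\begin{equation}\label{e:slow}
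r_t(\y+\y')\le\bigl(1+K^{-2}R|L_{t,\delta}\y'|\bigr)^Mr_t(\y).
\end{equation}
Then
\[
\int_{\mathbb G}\Bigl|\sum_tf_t\Bigr|^6\Bigl(\sum_tr_t\Bigr)^{-2}\lesssim_{\gamma,m,M}K^{21}\sum_t\int_{\mathbb G}|f_t|^6r_t^{-2}.
\]
\end{lemma}

\begin{proof}
For an interval $\sigma$, let $f_\sigma$ and $r_\sigma$ be the sums over $t\in\mathcal T\cap\sigma$, and let $\mathcal I(\sigma)=\int_{\mathbb G}|f_\sigma|^6r_\sigma^{-2}$. Intervals that miss $\mathcal T$ are ignored. If $\sigma$ is split into $n$ intervals $\sigma'$, H\"older's inequality gives $\mathcal I(\sigma)\le n^5\sum\mathcal I(\sigma')$. We use this to pass from $I$ to intervals of length $K^{-2}$, and again to pass from intervals of length $K^{-j}\in[K\delta,K^2\delta)$ to single points. Each use costs $O(K^{10})$. At most $m$ subdivisions lie in between. So it suffices to prove
\begin{equation}\label{e:onestep}
\mathcal I(\sigma)\lesssim K^{1/m}\sum_{\sigma'}\mathcal I(\sigma')
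\end{equation}
when $\sigma$ has length $s\in[K^2\delta,K^{-2}]$ and is split into $K$ equal intervals $\sigma'$.

Fix $t_0\in\mathcal T\cap\sigma$ and use the coordinates $RL_{t_0,s}\y$. For $t=t_0+s\tau\in\sigma$, Taylor's formula shows that the frequency in \eqref{e:plank} becomes
\[
b_1(1,\tau,\tau^2/2)+\frac{b_2\delta}s(0,1,\tau)+O(s+K\delta^2s^{-2})=b_1(1,\tau',\tau'^2/2)+O(K^{-2}),
\]
where $\tau'=\tau+b_2\delta/(b_1s)=\tau+O(1/K)$. Take a nonzero Schwartz function $\chi$ with Fourier support in the unit ball, and put $\chi_{\y_0}(\y)=\chi(K^{-2}RL_{t_0,s}(\y-\y_0))$. Proposition~\ref{p:BD} applies to the functions $f_{\sigma'}\chi_{\y_0}$. Together with H\"older's inequality it gives
\[
\|f_\sigma\chi_{\y_0}\|_6^6\lesssim K^{1/m}\Bigl(\sum_{\sigma'}\|f_{\sigma'}\chi_{\y_0}\|_6^2\Bigr)^3\le K^{1/m}r_\sigma(\y_0)^2\sum_{\sigma'}r_{\sigma'}(\y_0)^{-2}\|f_{\sigma'}\chi_{\y_0}\|_6^6,
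\]
with norms taken on $\R^3$. By \eqref{e:nest} and \eqref{e:slow}, the ratios $r_\sigma(\y)/r_\sigma(\y_0)$ and $r_{\sigma'}(\y)/r_{\sigma'}(\y_0)$, and their reciprocals, are
\[
O\bigl((1+K^{-2}R|L_{t_0,s}(\y-\y_0)|)^M\bigr).
\]
Since $\chi$ decays rapidly, dividing by $r_\sigma(\y_0)^2$ and integrating over $\y_0\in\mathbb G$ gives \eqref{e:onestep}.
\end{proof}

We now describe the counting problem. Let $G:(0,\infty)\to(0,\infty)$ be smooth, with $G'$ and $G''$ nowhere zero, and put $\rho(z)=z_1G(z_2/z_1)$ on $(0,\infty)^2$. A \emph{cutoff} is a nonnegative $W\in C_c^\infty((0,\infty)^2)$. Let
\[
2\le Q_1\le Q_2\le Q_1^2,\qquad Q=Q_1Q_2,\qquad\LL=Q_1^{-1}\Z\times Q_2^{-1}\Z,\qquad z_0\in\R^2.
\]
Define measures on $\R$ by
\[
\sigma_W=\frac1Q\sum_{z\in z_0+\LL}W(z)\delta_{\rho(z)},\qquad\sigma_W^0=\rho_*(W\,dz),\qquad\Delta_W=\sigma_W-\sigma_W^0.
\]
The measure $\sigma_W^0$ has a smooth, compactly supported density. Fix $0<\kappa\le10^{-3}$ and let $K$ be dyadic with $Q_2^{\kappa/2}\le K\le Q_2^{2\kappa}$.

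In the rest of this section, constants depend on $\kappa,G,W$ but not on $Q_1,Q_2,K,z_0$. The proofs show that they are uniform when $G$ and $W$ depend smoothly on a parameter in a compact interval and $W$ is supported in a fixed compact subset of $(0,\infty)^2$.

\begin{proposition}\label{p:large}
For every cutoff $W$ and every dyadic $1\le R\le Q_1^{7/4}$,
\[
\Delta_W*\phi_R=O_\infty(K^{-1}\log Q_2)+O_1(\mathcal B(R)),\qquad\mathcal B(R):=K^{70}\Bigl(\frac{R^5}{Q^4}+\frac{R}{Q_2^{1/2}Q}\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $Q_2$ is large. Suppose first that $R\le Q_2/K$. The function $W(z)\phi_R(u-\rho(z))$ has variation $O(R)$ in $z_2$. Its integral in $z_2$ has $z_1$-derivative $O(1)$, as one sees by taking $\rho$ as the variable of integration. Two applications of \eqref{e:EM} give $|\Delta_W*\phi_R|\lesssim R/Q_2+1/Q_1\lesssim1/K$.

We now prove the proposition for $R\le K^j$, and for all cutoffs, by induction on $j$. There are $O_\kappa(1)$ steps, so the implicit constants may grow at each step. Write $\phi_R$ as a telescoping sum, and note that $\sigma_W^0*\psi_R=O(1/R)$. It then suffices to show that
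\begin{equation}\label{e:goal}
\sigma_W*\psi_R=O_\infty(1/K)+O_1(\mathcal B(R))\qquad\text{for }Q_2/K<R\le Q_1^{7/4},
\end{equation}
assuming the proposition for all cutoffs at the frequency $R':=R/K^7$.

Choose compact intervals $I,U\subset(0,\infty)$ whose interiors contain the values of $z_2/z_1$ and of $\rho$, respectively, on the support of $W$. Off $U$ we have $\sigma_W*\psi_R=O(1/R)$, so we consider only $u\in U$.

\smallskip
\emph{Step 1: wave packets.} For $t\in I$ put $\ell_t(z)=z_1G(t)+G'(t)(z_2-tz_1)$, and define $\gamma$ by $\gamma(t)\cdot(z,u)=u-\ell_t(z)$. Then
\[
\gamma'(t)\cdot(z,u)=-G''(t)(z_2-tz_1),\qquad\gamma''(t)\cdot(z,u)=G''(t)z_1-G'''(t)(z_2-tz_1),
\]
so $\det(\gamma,\gamma',\gamma'')\neq0$. Put $\delta=R^{-1/2}$ and $q_t=RL_{t,\delta}$, so that $|\det q_t|\sim R^{3/2}$. Take $\zeta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $t\in I\cap\delta\Z$ let
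\[
k_t(z,u)=W(z)\,\zeta\Bigl(\frac{z_2/z_1-t}\delta\Bigr)\psi\bigl(R(u-\rho(z))\bigr).
\]
Consider $k_t$ in the coordinates $(x_1,x_2,x_3)=q_t(z,u)$. The pair $(z_1,(z_2-tz_1)/\delta)$ is obtained from $(x_2,x_3)$ by a bounded linear map with bounded inverse. Also $R(u-\rho(z))=x_1-R(\rho(z)-\ell_t(z))$. By Taylor's formula, the last term is a function of $(x_2,x_3)$ with bounded derivatives on the support of $k_t$. Thus $k_t$ is Schwartz in these coordinates, with uniformly bounded seminorms, and its frequency in $x_1$ lies in $[1/2,2]$.

Truncate the other two frequencies smoothly to $[-K,K]$. This gives a uniformly Schwartz function $k_t^\sharp$ with Fourier support in \eqref{e:plank}, and $|k_t-k_t^\sharp|\lesssim_AK^{-A}(1+|q_t|)^{-A}$ for every $A$. With $M=\lceil10/\kappa\rceil$, define
\[
f_t(\y)=\sum_{z\in\LL}k_t^\sharp(\y+(z,0)),\qquad r_t(\y)=\sum_{z\in\LL}\bigl(1+K^{-2}|q_t(\y+(z,0))|\bigr)^{-M}.
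\]
These satisfy the hypotheses of Lemma~\ref{l:weighted}. Let $\mathcal E_t$ be the ellipse $\{z:|q_t(z,0)|\le K^2\}$ and let $n_t=\#(\LL\cap\mathcal E_t)$. A ball of diameter $K^2$ contains at most $n_t$ of the points $q_t(\y+(z,0))$, $z\in\LL$. Hence
\begin{equation}\label{e:rt}
|f_t|\lesssim r_t\lesssim n_t,\qquad\int_{\mathbb G}r_t\lesssim K^6R^{-3/2}.
\end{equation}
Writing $\mathfrak m=Q/R\ge1$, we have
\begin{equation}\label{e:packets}
\sigma_W*\psi_R(u)=\mathfrak m^{-1}\sum_tf_t(z_0,u)+O(1/K).
\end{equation}

\emph{Step 2: rational directions.} Points of $\mathcal E_t$ satisfy $|\ell_t(z)|\le K^2\delta^2$ and $|z|\lesssim K^2\delta$, and $\mathcal E_t$ has area $O(K^4\delta^3)$. Call $t$ \emph{major} if $\LL\cap\mathcal E_t$ lies on a line and $n_t\ge4K^5$, and \emph{minor} otherwise. If $\LL\cap\mathcal E_t$ spans the plane, then $n_t\lesssim Q\cdot\operatorname{area}(\mathcal E_t)$. Therefore
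\begin{equation}\label{e:minor}
n_t\lesssim K^5(1+QR^{-3/2})\qquad\text{for minor }t.
\end{equation}
For major $t$, the set $\LL\cap\mathcal E_t$ consists of multiples of one vector, so
\[
n_t\lesssim\sum_{K^5\le k\le Q_2}\#\{z\in\LL\setminus\{0\}:kz\in\mathcal E_t\}.
\]
Since $|\ell_t(z)|+|\partial_t\ell_t(z)|\sim|z|$, a given $kz\neq0$ lies in $\mathcal E_t$ for $O(K^2\delta/(k|z|))$ values of $t$. It does so only if $|z|\lesssim K^2\delta/k$. For $\varrho\le1$ we have
\[
\sum_{z\in\LL,\ 0<|z|\le\varrho}|z|^{-1}\lesssim Q\varrho+Q_2\log Q_2,
\]
where the second term accounts for the axis $z_1=0$. Consequently
\[
\mathfrak m^{-1}\sum_{t\text{ major}}n_t\lesssim\sum_{K^5\le k\le Q_2}\Bigl(\frac{K^4}{k^2}+\frac{K^2R^{1/2}\log Q_2}{kQ_1}\Bigr)\lesssim\frac1K,
\]
because $R^{1/2}/Q_1\le Q_2^{-1/16}$. By \eqref{e:rt}, the major $t$ may be dropped from \eqref{e:packets}.

\smallskip
\emph{Step 3: decoupling.} Let $f$ and $r$ be the sums of $f_t$ and $r_t$ over the minor $t$, of which there are $O(R^{1/2})$. Lemma~\ref{l:weighted}, \eqref{e:rt} and \eqref{e:minor} give
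\[
\int_{\mathbb G}|f|^6r^{-2}\lesssim K^{21}\sum_{t\text{ minor}}\int_{\mathbb G}r_t^4\lesssim K^{42}R^{-1}(1+QR^{-3/2})^3.
\]
We restrict this to the line $z=z_0$. The function $f(\cdot,u)$ has frequencies $O(R)$, and $r(z,u)\lesssim(1+R|z-z_0|)^Mr(z_0,u)$. Hence
\[
\frac{|f(z_0,u)|^6}{r(z_0,u)^2}\lesssim R^2\int_{\R^2}\frac{|f(z,u)|^6}{r(z,u)^2}\,\frac{dz}{(1+R|z-z_0|)^4}\lesssim K^2R^2\int_{\R^2/\LL}\frac{|f(z,u)|^6}{r(z,u)^2}\,dz.
\]
The last step periodizes the weight and uses $R\ge Q_2/K$. Thus
\begin{equation}\label{e:line}
\int_\R\frac{|f(z_0,u)|^6}{r(z_0,u)^2}\,du\lesssim K^{44}R\,(1+QR^{-3/2})^3.
\end{equation}

\emph{Step 4: the weight is a thicker count.} Let $W'$ be a cutoff equal to $1$ near $\{z:z_2/z_1\in I,\ \rho(z)\in U\}$, and put $\mathcal D=1+\sigma_{W'}*\Psi_{R'}$. We claim that, for $u\in U$,
\begin{equation}\label{e:D}
r(z_0,u)\lesssim K^{10}\mathfrak m\,\mathcal D(u),\qquad|\sigma_W*\psi_R(u)|\lesssim K^7\mathcal D(u).
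\end{equation}
The second bound follows from $|\psi_R|\lesssim1+K^7\Psi_{R'}$. For the first, write $r(z_0,u)$ as a sum over $t$ and $z\in z_0+\LL$. By the choice of $M$, the terms with $|q_t(z,u)|>K^3$ contribute $O(1)$. If $|q_t(z,u)|\le K^3$, then $z$ is within $O(K^3\delta)$ of $(u/G(t))(1,t)$. So $W'(z)=1$, and $z$ determines $t$ up to $O(K^3)$ choices. Taylor's formula also gives $|u-\rho(z)|\lesssim K^6/R$, hence $|u-\rho(z)|\le1/R'$. The number of such $z$ is at most $(Q/R')\mathcal D(u)=K^7\mathfrak m\mathcal D(u)$. This proves \eqref{e:D}.

Since $\Psi_{R'}=\phi_{R'}*\Psi_{R'}$, the induction hypothesis gives $\mathcal D\le C_1+b$, where $C_1=O(1)$, $b\ge0$ and $\|b\|_1\lesssim\mathcal B(R')$. On the set $\{\mathcal D>2C_1\}$ we have $\mathcal D\le2b$. By \eqref{e:D},
\[
\int_{U\cap\{\mathcal D>2C_1\}}|\sigma_W*\psi_R|\lesssim K^7\mathcal B(R/K^7)\le\mathcal B(R).
\]
On the remaining set $U'=U\cap\{\mathcal D\le2C_1\}$ we have $\sigma_W*\psi_R=F+O(1/K)$, where $F=\mathfrak m^{-1}f(z_0,\cdot)$. By \eqref{e:line} and \eqref{e:D},
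\[
\int_{U'\cap\{|F|>1/K\}}|F|\le K^5\int_{U'}|F|^6\lesssim K^{69}\mathfrak m^{-4}R\,(1+QR^{-3/2})^3\lesssim K^{69}\Bigl(\frac{R^5}{Q^4}+\frac{R^{1/2}}Q\Bigr).
\]
This is $O(\mathcal B(R))$ because $R\ge Q_2/K$. Thus \eqref{e:goal} holds.
\end{proof}

We shall use the proposition in the following form. Let $\Theta=\one_{[-2,2]}*\one_{[-2,2]}$.

\begin{lemma}\label{l:annuli}
Let $Z\ge8$ and $2KZ\le Q_1^{7/4}$. As a function of $x\in[Z,2Z]$,
\begin{multline*}
\sum_{z\in z_0+\LL}W(z)\Theta\bigl(x-Z\rho(z)^c\bigr)-Q\int W(z)\Theta\bigl(x-Z\rho(z)^c\bigr)dz\\
=O_\infty\Bigl(\frac{Q\log Q_2}{KZ}\Bigr)+O_1\Bigl(K^{75}\Bigl(\frac{Z^5}{Q^3}+\frac{Z}{Q_2^{1/2}}\Bigr)\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
The left side is $Q\int\Theta_x\,d\Delta_W$, where $\Theta_x(v)=\Theta(x-Zv^c)\one_{v>0}$. This function is $O(Z)$-Lipschitz and is supported within $O(1/Z)$ of $v_x=(x/Z)^{1/c}$. Put $\omega_x(v)=(1+Z|v-v_x|)^{-2}$ and take a dyadic $R\in[KZ,2KZ]$. Then $\Theta_x=\Theta_x*\phi_R+O(\omega_x/K)$.

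Let $b$ be the $L^1$ part of $\Delta_W*\phi_R$ in Proposition~\ref{p:large}. Since $\omega_x\sim\omega_x*\Psi_R$ and $\sigma_W*\Psi_R\lesssim1+|b|*\Psi_R$, we have $\int\omega_x\,d|\Delta_W|\lesssim1/Z+\int\omega_x|b|$. Hence
\[
\Bigl|\int\Theta_x\,d\Delta_W\Bigr|\lesssim\frac{\log Q_2}{KZ}+\int\omega_x|b|.
\]
Finally, $\int_Z^{2Z}\omega_x(v)\,dx\lesssim1$ uniformly in $v$.
\end{proof}

\section{Controlling the autocorrelation of a divisor sum}\label{s:auto}

Let $1<c<7/5$, and put $\kappa=(7-5c)/2000$ and $\eta=\kappa/10$. Fix a smooth $w$ with $\one_{[1,2]}\le w\le\one_{[1/2,3]}$. For large $N$, let $\lambda_d$ be real weights supported on $d\le D:=N^\eta$, with $\sum|\lambda_d|\le D$. In the notation \eqref{e:sievedefs}, define for $x\in\R$
\[
E_N(x)=\frac1N\sum_n\beta(n)w(n/N)\one_{[-2,2]}(x-n^c)-\frac\alpha N\int w(s/N)\one_{[-2,2]}(x-s^c)\,ds,
\]
and let $\widetilde E_N(x)=E_N(-x)$.

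\begin{proposition}\label{p:auto}
The function $E_N*\widetilde E_N$ is supported in $[-16N^c,16N^c]$, and
\[
E_N*\widetilde E_N=O_\infty(N^{-c-\eta})+O_1\bigl((1+S)/N\bigr).
\]
\end{proposition}

\begin{proof}
The support is clear. Put
\[
\Phi(h,s)=(s+h)^c-s^c,\qquad V_x(h,s)=w(s/N)w((s+h)/N)\Theta(x-\Phi(h,s)).
\]
Expanding the convolution produces two terms with one sum and one integral. Substituting $v=\Phi(h,s)$ shows that $\int V_x(h,s)\,dh$ has variation $O(1)$ in $s$. So \eqref{e:EM} evaluates one of these terms, and the other is symmetric. We obtain
\begin{equation}\label{e:expand}
N^2E_N*\widetilde E_N(x)=\sum_{d,e}\lambda_d\lambda_e\Bigl(\sum_{\substack{h,n\in\Z\\d\mid n,\ e\mid n+h}}V_x(h,n)-\frac1{de}\iint V_x\Bigr)+O(D^2).
\end{equation}
We must show that this even function is $O_\infty(N^{2-c-\eta})+O_1((1+S)N)$.

We shall rescale as follows. Given $0<Z\le16N^c$, put $H=ZN^{1-c}/16$ and $\eps=H/N\in(0,1]$. Then
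\begin{equation}\label{e:rescale}
\Phi(Hz_1,Nz_2)=Z\rho_\eps(z)^c,\quad\rho_\eps(z)=z_1G_\eps(z_2/z_1),\quad G_\eps(t)^c=\frac c{16}\int_0^1(t+v\eps)^{c-1}dv.
\end{equation}
The function $G_\eps(t)$ is smooth on $\{t>0,\ 0\le\eps\le1\}$. Since $1<c<2$, the function $G_\eps^c$ is concave with positive derivative, so $G_\eps'>0>G_\eps''$.

\smallskip
\emph{The range $|x|\le N^{c-2/5}$.} Here $V_x(h,s)=0$ unless $|h|\lesssim N^{3/5}$. For fixed $h$, the function $\Phi(h,\cdot)$ is monotone, so $V_x(h,\cdot)$ has variation $O(1)$. The congruences in \eqref{e:expand} confine $n$ to one class modulo $[d,e]$ if $(d,e)\mid h$, and are inconsistent otherwise. By \eqref{e:EM}, the expression \eqref{e:expand} equals
\[
\sum_gS_g\Bigl(g\sum_{j\in\Z}\int V_x(gj,s)\,ds-\iint V_x\Bigr)+O(D^2N^{3/5}),
\]
and $D^2N^{3/5}\le N^{2-c-\eta}$. It suffices to show that the bracket has norm $O(gN)$ in $L^1(dx)$.

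This is clear for the term $j=0$, which is $gN\Theta(x)\int w^2$. For $h\ne0$, let $J(x,h)$ be the density of the image of $w(s/N)w((s+h)/N)\,ds$ under $s\mapsto\Phi(h,s)$. The rest of the bracket is $\Theta*J_g$, where $J_g$ is the even function
\[
J_g(x)=g\sum_{j\ne0}J(x,gj)-\int J(x,h)\,dh.
\]
For $0<x\le16N^c$ use \eqref{e:rescale} with $Z=x$. Then $J(x,Hz_1)=(N/x)\,\Xi_\eps(z_1)$, where
\[
\Xi_\eps(z_1)=\frac{w(z_2)w(z_2+\eps z_1)}{\partial_{z_2}(\rho_\eps^c)(z)}\quad\text{at the point }z_2\text{ with }\rho_\eps(z)=1,
\]
and $\Xi_\eps(z_1)=0$ if there is no such point. By the implicit function theorem, $\Xi_\eps$ is smooth and is supported in a fixed compact subset of $(0,\infty)$, with derivatives bounded uniformly in $\eps$. We use \eqref{e:EM} when $g\le H$ and the trivial bound otherwise, and find that
\[
|J_g(x)|\lesssim N^{2-c}\min(1,g^2/H^2).
\]
Since $dx=16N^{c-1}dH$, this gives $\|J_g\|_1\lesssim gN$, as required.

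\smallskip
\emph{The range $x\in[Z,2Z]$, where $N^{c-2/5}\le Z\le16N^c$.} Now $N^{3/5}\lesssim H\le N$, and $V_x(h,s)=0$ unless $h\sim H$. Therefore
\[
V_x(Hz_1,Nz_2)=W_\eps(z)\Theta\bigl(x-Z\rho_\eps(z)^c\bigr),\qquad W_\eps(z)=w(z_2)w(z_2+\eps z_1)w_1(z_1),
\]
for a fixed nonnegative $w_1\in C_c^\infty(0,\infty)$ equal to $1$ on a large enough interval.

Let $q=[d,e]\le D^2$. The pairs $(h,n)$ in \eqref{e:expand} form $q^2/(de)\le D^2$ cosets of $q\Z^2$. Apply Lemma~\ref{l:annuli} to each coset, with $Q_1=H/q$, $Q_2=N/q$ and $K\sim N^\kappa$. Its hypotheses hold for large $N$, since $KZ\lesssim KH^{5/3}$. We have
\[
\frac QZ\le N^{2-c},\qquad\frac{Z^5}{Q^3}\lesssim q^6H^2N^{5c-8}\le D^{12}N^{5c-6},\qquad\frac{Z}{Q_2^{1/2}}\lesssim DN^{c-1/2}.
\]
Sum over the cosets, over $d,e$, and over $O(\log N)$ values of $Z$. In this range \eqref{e:expand} is then
\[
O_\infty\bigl(D^4N^{2-c-\kappa}\log N\bigr)+O_1\bigl(N^{78\kappa}(N^{5c-6}+N^{c-1/2})\bigr).
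\]
By the choice of $\kappa$ and $\eta$, this is $O_\infty(N^{2-c-\eta})+O_1(N)$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Calder\'on's transference principle and homogeneity, we may work on $\Z$ with $Tx=x-1$ and a finitely supported $f\ge0$. We must show that the maximal function exceeds a large constant on only $O(\|f\|_1)$ points.

For $A_N^c$, let $a(n)$ be $\log n$ on primes and $0$ elsewhere, let $\ell_N=\log N$, and take the weights of Lemma~\ref{l:sieve} with $D=N^\eta$. For $B_N^c$, let $a=1$, $\ell_N=1$ and $\lambda_d=\one_{d=1}$. In both cases, for $N$ at least some $N_0$,
\[
\beta\ge0,\qquad a\lesssim\beta\ \text{ on }(N,2N],\qquad|\alpha|\lesssim1,\qquad1+S\lesssim\ell_N,
\]
and $a$ is nonzero at $O(N/\ell_N)$ points of $(N,2N]$. The terms with $n\le2N_0$ and the proper prime powers contribute to the maximal function at most a convolution of $f$ with a fixed $\ell^1$ kernel. So it suffices to treat the supremum, over dyadic $N\ge N_0$, of
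\[
U_Nf(x)=\frac1N\sum_{N<n\le2N}a(n)f(x-\floor{n^c}).
\]

Let $\Omega$ be the union of $\{\mathrm Mf>1\}$ and the supports of the functions $U_N(\one_{\{f>N/\ell_N\}})$. Then
\[
\#\Omega\lesssim\|f\|_1+\sum_y\ \sum_{N:\,N/\ell_N<f(y)}\frac N{\ell_N}\lesssim\|f\|_1.
\]
Let $f_N$ be the restriction of $f$ to the points $y$ at which
\[
f(y)\le N/\ell_N\qquad\text{and}\qquad\sum_{|y'-y|\le20N^c}f(y')\le100N^c.
\]
If $x\notin\Omega$, then $U_Nf(x)=U_Nf_N(x)$. Extend $f_N$ to $\R$ as the step function $F_N(y)=f_N(\floor y)$. For $y\in[x,x+1)$ we have
\[
f_N(x-\floor{n^c})\le(\one_{[-2,2]}*F_N)(y-n^c).
\]
Majorize $a(n)$ by a multiple of $\beta(n)w(n/N)$. The integral term in $E_N$ contributes $O(\mathrm Mf(x))$. Hence
\[
U_Nf(x)\lesssim1+|E_N*F_N(y)|\qquad\text{for }x\notin\Omega,\ y\in[x,x+1).
\]
For a large constant $C$, it follows that
\[
\#\Bigl\{x\notin\Omega:\sup_NU_Nf(x)>C\Bigr\}\le\sum_N\|E_N*F_N\|_{L^2(\R)}^2.
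\]
By Proposition~\ref{p:auto} and the definition of $f_N$,
\[
\|E_N*F_N\|_2^2\lesssim\frac{\ell_N}N\|f_N\|_2^2+N^{-c-\eta}\sum_{|y-y'|\le20N^c}f_N(y)f_N(y')\lesssim\frac{\ell_N}N\sum_{y:\,f(y)\le N/\ell_N}f(y)^2+N^{-\eta}\|f\|_1.
\]
The sum of the right side over dyadic $N$ is $O(\|f\|_1)$.
\end{proof}

\section{Variational estimates for every noninteger exponent}\label{s:llogl}

In this section $c>1$ is any noninteger and $a$ is either $\Lambda$ or $1$. For a bounded interval $J\subset(0,\infty)$ define kernels on $\Z$ by
\[
E_J=\sum_{n\in J}a(n)\delta_{\floor{n^c}}-\int_J\delta_{\floor{t^c}}\,dt,\qquad E_J^+=\sum_{n\in J}a(n)\delta_{\floor{n^c}}+\int_J\delta_{\floor{t^c}}\,dt.
\]
The first lemma is a routine application of Vaughan's identity; compare \cite{BKMST}. We include the proof because we need uniformity in the frequency.

\begin{lemma}\label{l:exp}
There is $\delta=\delta(c)>0$ such that $|\widehat{E_J}(\xi)|\lesssim N^{1-\delta}$ for all intervals $J\subset(N,2N]$ and all $N^{1/20-c}\le|\xi|\le1/2$.
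\end{lemma}

\begin{proof}
Van der Corput's estimate \cite[Theorem 2.9]{GK} states the following. If $I\subset(Y,2Y]$, $k\ge2$, and $|F^{(j)}|\sim F_0Y^{-j}$ on $I$ for $1\le j\le k$, then
\[
\Bigl|\sum_{m\in I}e(F(m))\Bigr|\lesssim Y(F_0Y^{-k})^{1/(2^k-2)}+Y/F_0.
\]
Taking $k\ge4(c+3)$, we get $\delta_0>0$ such that
\begin{equation}\label{e:vdc}
\Bigl|\sum_{m\in I}e(\zeta m^c)\Bigr|\lesssim YN^{-\delta_0}\qquad\text{if }Y\ge N^{1/4}\text{ and }N^{1/50}\le|\zeta|Y^c\le N^{c+2}.
\end{equation}
We claim that, for some $0<\delta_1\le1/4$,
\begin{equation}\label{e:primesum}
\Bigl|\sum_{n\in J}a(n)e(\zeta n^c)\Bigr|\lesssim N^{1-\delta_1}\qquad\text{if }N^{1/20-c}\le|\zeta|\le N.
\end{equation}
For $a=1$ this follows from \eqref{e:vdc}. For $a=\Lambda$ apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $N^{1/3}$. In the linear sums the smooth variable is at least $N^{1/3}$, so \eqref{e:vdc} and partial summation apply. The remainder splits into $O(\log^2N)$ bilinear sums over $m\sim Y$ and $l\sim L$, where $YL\sim N$ and $Y,L\gtrsim N^{1/3}$, with coefficients $N^{o(1)}$. By Cauchy--Schwarz, the square of each is at most
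\[
N^{o(1)}Y\sum_{l,l'\sim L}\Bigl|\sum_{m\in I(l,l')}e\bigl(\zeta(l^c-l'^c)m^c\bigr)\Bigr|
\]
for certain intervals $I(l,l')$. We use \eqref{e:vdc} when $|l-l'|\ge LN^{-1/40}$ and the trivial bound otherwise. The result is $N^{2+o(1)}(N^{-\delta_0}+N^{-1/40})$, which proves \eqref{e:primesum}.

To remove the floor, put $\varrho=N^{-\delta_1}$ and average the periodic function $e(\xi\{y\})$ over shifts in $[0,\varrho]$. This changes it by $O(\varrho)$, except within distance $\varrho$ of $\Z$. By \eqref{e:primesum} with $a=1$ and the Erd\H os--Tur\'an inequality, only $O(N^{1-\delta_1}\log N)$ of the values $n^c$, $n\in J$, are exceptional. The averaged function has Fourier coefficients $O(\min((1+|j|)^{-1},\varrho^{-1}j^{-2}))$. Truncate its series at $|j|\le N^{1/2}$ and apply \eqref{e:primesum} with $\zeta=j-\xi$. This gives
\[
\Bigl|\sum_{n\in J}a(n)e(-\xi\floor{n^c})\Bigr|\lesssim N^{1-\delta_1}\log^2N.
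\]
Finally, $e(-\xi\floor u)$ has a primitive of size $O(1/|\xi|)$. Substituting $u=t^c$ and integrating by parts, we find that $\int_Je(-\xi\floor{t^c})\,dt=O(N^{1-c}/|\xi|)=O(N^{19/20})$.
\end{proof}

We may assume that $\delta\le1/20$.

\begin{lemma}\label{l:split}
If $N\ge2$ and $J\subset(N,2N]$ is an interval with $|J|\gtrsim N^{9/10}$, then $E_J=E_J'+E_J''$, where both kernels are supported on the nonnegative integers and
\[
\|E_J'\|_{\ell^1}\lesssim|J|(\log N)^{-2},\qquad\|\widehat{E_J''}\|_{L^\infty}\lesssim N^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Let $P=\lceil N^{c-1/10}\rceil$, let $u_P$ be the uniform probability measure on $\{0,\dots,P-1\}$, and put $E_J'=E_J*u_P$. Then $\widehat{E_J''}=\widehat{E_J}(1-\widehat{u_P})$. For $|\xi|\le N^{1/20-c}$ this is $O(NP|\xi|)=O(N^{19/20})$. For the other $\xi$ we use Lemma~\ref{l:exp}.

Next, $PE_J'(y)=\sum_{n\in J_y}a(n)-|J_y|$, where $J_y=\{t\in J:y-P+1\le t^c<y+1\}$ is an interval of length $O(N^{9/10})$. By \eqref{e:PNT}, or trivially if $a=1$, we get $|E_J'(y)|\lesssim N^{1-c}(\log N)^{-2}$. The support of $E_J'$ has $O(|J|N^{c-1})$ points.
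\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:llogl}]
The averages in question equal $C_Nf+N^{-1}E_{(0,N]}f$, where
\[
C_Nf(x)=\frac1N\int_0^Nf(T^{\floor{t^c}}x)\,dt.
\]
Put $\mathcal A_Uf(x)=U^{-1}\int_0^Uf(T^{\floor u}x)\,du$. Integration by parts gives
\begin{equation}\label{e:convex}
C_N=\frac1c\mathcal A_{N^c}+\Bigl(1-\frac1c\Bigr)\int_0^1\mathcal A_{(sN)^c}\,ds.
\end{equation}
Between consecutive integers $U$, the value $\mathcal A_Uf(x)$ moves monotonically along a segment. So $\V^r(C_Nf)$ is dominated pointwise by the $r$-variation of the Birkhoff averages. The latter satisfies \eqref{e:weakllogl}--\eqref{e:lp}, by \cite{JKRW} and the Marcinkiewicz argument.

For the error term put $V_kf=2^{-k}\V^2(E_{(2^k,N]}f:2^k\le N\le2^{k+1})$. Splitting $(0,N]$ dyadically, we have
\[
\V^r(N^{-1}E_{(0,N]}f:N\in\N)\lesssim|E_{(0,1]}f|+\sum_{k\ge0}V_kf.
\]
The first term is bounded on every $L^p$. Partition $(2^k,2^{k+1}]$ into $\lceil2^{\delta k/2}\rceil$ equal intervals $J$. Separating the variation across their endpoints from the variation inside them gives $V_kf\lesssim V_k'f+V_k''f$, where
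\[
V_k'f=2^{-k}\sum_J|E_J'f|,\qquad V_k''f=2^{-k}\sum_J|E_J''f|+2^{-k}\Bigl(\sum_J(E_J^+|f|)^2\Bigr)^{1/2}.
\]
(For $k=0$ take $E_J'=E_J$ and $E_J''=0$.) By \eqref{e:PNT}, $\|E_J^+\|_{\ell^1}\lesssim|J|$. With $\theta=\delta/4$, Lemma~\ref{l:split} therefore yields
\[
\|V_k'f\|_p\lesssim(k+1)^{-2}\|f\|_p\quad(1\le p\le\infty),\qquad\|V_k''f\|_1\lesssim\|f\|_1,\qquad\|V_k''f\|_2\lesssim2^{-\theta k}\|f\|_2.
\]
Interpolation gives $\|V_k''f\|_p\lesssim2^{-2\theta k(1-1/p)}\|f\|_p$ for $1<p\le2$. Summing in $k$ proves \eqref{e:lp}.

Given $\lambda>0$, split $f$ at height $\lambda2^{\theta k}$ in the term $V_k''f$. Use the $L^1$ bound for the large values and the $L^2$ bound for the small ones. We obtain
\begin{equation}\label{e:G}
\sum_kV_kf\le G_1+G_2,\qquad\|G_1\|_1\lesssim\int|f|\log\Bigl(e+\frac{|f|}\lambda\Bigr),\qquad\|G_2\|_2\lesssim(\lambda\|f\|_1)^{1/2}.
\end{equation}
Chebyshev's inequality gives \eqref{e:weakllogl}, and the case $\lambda=1$ gives \eqref{e:strongllogl}.
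\end{proof}

\begin{remark*}
On $\Z$, the variation of $A_N^c\delta_0$ at the point $\floor{q^c}$ is at least $(\log q)/q$ for every prime $q$. Its $\ell^p$ norm is therefore $\gtrsim(p-1)^{-1}$. On $\Z/n\Z$ with the uniform probability measure, the same observation shows that $f=n\delta_0$ has $\|\V f\|_1\gtrsim\log n$. So $t\log(e+t)$ cannot be replaced in \eqref{e:strongllogl} by any function that is $o(t\log t)$. The same examples work for $B_N^c$.
\end{remark*}

\section{Pointwise and M\"obius-weighted convergence}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:conv}]
Let $f^*$ be the limit of the Birkhoff averages of $f$. Suppose first that $|f|\log(e+|f|)$ is integrable. By \eqref{e:G}, $\sum_kV_kf<\infty$ almost everywhere, and hence $N^{-1}E_{(0,N]}f\to0$. By \eqref{e:convex}, $C_Nf\to f^*$. Thus $A_N^cf$ and $B_N^cf$ tend to $f^*$ almost everywhere. Such $f$ are dense in $L^1(X)$. For $c<7/5$, Theorem~\ref{t:main} and the maximal ergodic theorem extend the conclusion to all of $L^1(X)$.

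The series $\sum\Lambda(n)n^{-1}|f(T^{\floor{n^c}}x)|$ over the proper prime powers converges almost everywhere. By Kronecker's lemma, these $n$ do not affect the limit of $A_N^cf$. Partial summation and the prime number theorem then give $P_N^cf\to f^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mobius}]
Let $f_j$ be the restriction of $f$ to $\{|f|\le j\}$. Then $f_j\in L^2(X)$, so $M_N^cf_j\to0$ almost everywhere by \cite[Theorem 3]{Fra}. Hence
\[
\limsup_{N\to\infty}|M_N^cf|\le\sup_NB_N^c|f-f_j|.
\]
The right side tends to zero in measure as $j\to\infty$. This follows from Theorem~\ref{t:main} under the first hypothesis, and from \eqref{e:weakllogl} under the second.
\end{proof}

\end{document}
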